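\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{float}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ED}{\mathrm{ED}}

\title{Flow-Expander Decomposition by Reverse Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, in deterministic polynomial time, every graph can be split into $\phi$-flow-expanders by deleting an $O(\phi\log n\log\log n)$ fraction of its edges. This implies the main theorem of Bansal, Jambulapati, and Saranurak, and matches the later bound of Anand. Both earlier proofs control the growth of metric balls across many scales. Ours runs the reverse greedy algorithm for the median problem: open a center at every vertex, then close the centers one at a time. Unless a sweep finds a suitable cut, one of $j$ open centers can be closed at normalized cost $O(1/(j\log j))$, and these costs sum to $O(\log\log n)$. The only outside tool is linear programming.
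\end{abstract}

\section{Introduction}

An expander decomposition splits a graph into well-connected pieces while deleting few edges \cite{GR98,KVV04}. For routing applications \cite{Rac02,CKS05}, the pieces must be well connected in a strong sense: they must carry multi-commodity flows with low congestion. This paper gives a simple way to find such pieces while deleting nearly as few edges as the worst case allows.

\paragraph{Flow expanders and overhead.}
Let $G=(V,E)$ be undirected, with $|V|=n$ and $|E|=m$. Call $G$ a \emph{$\phi$-flow-expander} if congestion $1/\phi$ suffices to route any demand in which each vertex has total demand at most its degree. A \emph{$\phi$-flow-expander decomposition with overhead $\gamma$} is a set of at most $\gamma\phi m$ edges whose deletion leaves only $\phi$-flow-expanders as components. The hypercube shows that overhead $\Omega(\log n)$ can be necessary \cite{AALO18,BJS26}. The classical algorithm repeatedly cuts along the sparse cut of Leighton and Rao \cite{LR99}. It has overhead $O(\log^2 n)$, with one logarithm coming from the flow--cut gap and one from the recursion.

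\paragraph{State of the art.}
Bansal, Jambulapati, and Saranurak \cite{BJS26} were the first to reach overhead $\log^{1+o(1)}n$, losing only a factor $\exp(O(\sqrt{\log\log n}))$ over the lower bound. Building on \cite{BKS24}, they give each vertex a radius scale and a mass scale in the metric dual to the flow problem. They then take a net of the most popular class and cluster around it with a neighborhood cover. A separate argument handles the case where one ball holds half of the weight.

Anand \cite{Ana26} improved the overhead to $O(\log n\log\log n)$, and his is the closest work to ours. He reduces the problem to a \emph{fine-grained flow--cut gap} \cite[Theorem~1.5]{Ana26}: in a connected graph that is not a $\phi$-flow-expander, one can find a set $S$ of positive volume, at most half of the total, with
\begin{equation}\label{eq:fine}
  |E(S,V\setminus S)|\le O(\phi\log\log n)\cdot\deg_G(S)\log\frac{2m}{\deg_G(S)}.
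\end{equation}
The logarithms on the right telescope under recursion. His proof of \eqref{eq:fine} uses a greedy form of Seymour's region growing \cite{Sey95}. It divides the radii into $\Theta(\log\log n)$ annuli, maintains for each vertex a pointer to an annulus where its volume growth is stable, and carves regions out of the graph in a greedy order.

\paragraph{Our result.}
We obtain Anand's bound by a more elementary argument.

\begin{thm}\label{thm:intro}
For every undirected graph on $n$ vertices and every $\phi>0$, a $\phi$-flow-expander decomposition with overhead $O(\log n\log\log n)$ can be computed in deterministic polynomial time.
\end{thm}

This implies \cite[Theorem~1.1]{BJS26}. Theorem~\ref{thm:main} below allows capacities and arbitrary node-weightings, and implies the general form \cite[Theorem~3.1]{BJS26}.

Our contribution is the method of finding a cut as in \eqref{eq:fine}. It needs no scales, nets, region growing or carving, and it has no heavy case. Its analysis is one application of the triangle inequality (Lemma~\ref{lem:edge}), one averaging argument (Lemma~\ref{lem:step}), and the estimate $\sum_{j=2}^n 1/(j\log j)=O(\log\log n)$.

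The ingredients come from several places. The recursion on cuts of the form \eqref{eq:fine} is Anand's; its telescoping goes back to \cite{Sey95} and, for node-weights, to \cite{BJS26}. The reverse greedy algorithm was proposed by Fiat and analyzed by Chrobak, Kenyon, and Young \cite{CKY06}, who also bound each step by averaging and then sum over the steps. They compare each step with the optimal median cost, whereas we compare it with the cuts of the graph. Sweeping over level sets is standard \cite{LR99}. The quantity we sweep, the gap between the nearest and second-nearest centers, also appears in the analysis of random-shift clustering \cite{MPX13}.

\section{Preliminaries}

Logarithms are binary, except for $\ln$. Graphs are undirected, each edge $e$ has a capacity $c_e>0$, and all input numbers are rational. We write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, and $c(F)=\sum_{e\in F}c_e$ for $F\subseteq E$.

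\paragraph{Node-weightings.}
For $A:V\to\mathbb{R}_{\ge0}$, let $A(S)=\sum_{v\in S}A(v)$ and $|A|=A(V)$. The set of vertices of positive weight is $\supp(A)$, and $A_S$ is the restriction of $A$ to $S$.

\paragraph{Demands and flow expansion.}
A \emph{demand} $D$ assigns an amount $D(u,v)\ge0$ to each unordered pair of distinct vertices. It is \emph{$A$-respecting} if $\sum_{v\ne u}D(u,v)\le A(u)$ for all $u$. It is \emph{routable with congestion $\rho$} if all these amounts can be sent at once, fractionally, with total flow at most $\rho c_e$ on each edge $e$. If all $A$-respecting demands are routable with congestion $1/\phi$, then $A$ is \emph{$\phi$-flow-expanding in $G$}.

\paragraph{Lengths and duality.}
Edge lengths $\ell:E\to\mathbb{R}_{\ge0}$ are \emph{normalized} if $\sum_e c_e\ell_e\le1$. Let $\dist_\ell$ denote shortest-path distance. For a nonempty set $N\subseteq V$ of \emph{centers}, put
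\[
  \dist_\ell(u,N)=\min_{z\in N}\dist_\ell(u,z),
  \qquad
  \cost_\ell(N)=\sum_{u\in V}A(u)\,\dist_\ell(u,N).
\]
We use LP duality for concurrent flow in its usual form (see \cite{SM90,LR99}).

\begin{fact}\label{fact:dual}
In a connected graph, a demand $D$ is routable with congestion $\rho$ if and only if $\sum_{\{u,v\}}D(u,v)\,\dist_\ell(u,v)\le\rho$ for all normalized $\ell$.
\end{fact}

\section{The Decomposition Algorithm}

Here is the result in its general form.

\begin{thm}\label{thm:main}
Let $G=(V,E)$ be a capacitated graph, let $A$ be a node-weighting with $k=|\supp(A)|\ge2$, and let $\phi>0$. A deterministic polynomial-time algorithm finds $C\subseteq E$ such that
\begin{itemize}
  \item $c(C)\le2\phi\,|A|\,(\log k)(1+\log\log k)$, and
  \item $A_U$ is $\phi$-flow-expanding in $G[U]$ whenever $U$ is a connected component of $G-C$.
\end{itemize}
Moreover, every edge of $C$ joins two different components of $G-C$.
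\end{thm}

If $k\le1$, only the zero demand respects $A$, and we can take $C=\emptyset$. If $A$ is integral, then $k\le|A|$, which gives \cite[Theorem~3.1]{BJS26}. For Theorem~\ref{thm:intro}, take unit capacities and $A=\deg_G$. Then $|A|=2m$ and $k\le n$, and any demand respecting the degrees of $G[U]$ also respects $A_U$.

\paragraph{Organization.}
Section~\ref{sec:description} states the algorithm and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:validity} checks the running time, and Section~\ref{sec:correct} proves the guarantees.

\subsection{Description of the Algorithm}\label{sec:description}

\paragraph{The median LP.}
On a connected graph, we choose the lengths that make the best single center as expensive as possible:
\begin{equation}\label{eq:lp}
  \kappa=\max_{\ell\text{ normalized}}\ \min_{z\in V}\ \cost_\ell(\{z\}).
\end{equation}
This is a linear program of polynomial size. Indeed, maximize $t$ over normalized $\ell$ and variables $x_{z,u}$ subject to, for every $z\in V$,
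\[
  x_{z,z}=0,\qquad
  |x_{z,u}-x_{z,v}|\le\ell_e\ \text{ for all }e=uv\in E,\qquad
  t\le\sum_{u}A(u)\,x_{z,u}.
\]
The first two constraints force $x_{z,u}\le\dist_\ell(z,u)$, and they are satisfied by $x_{z,u}=\dist_\ell(z,u)$.

\paragraph{Cheap sets.}
Set $\lambda=\phi\,(1+\log\log k)$. The numbers $k$ and $\lambda$ refer to the original input and stay fixed, while $G$ and $A$ refer to the current recursive call. A set $S\subseteq V$ is \emph{cheap} if $A(S)>0$ and
\begin{equation}\label{eq:cheap}
  c(\delta(S))<\lambda\,A(S)\log\frac{|A|}{A(S)}.
\end{equation}

\begin{algorithm}[H]
\caption{$\ED(G,A)$}\label{alg:ED}
\begin{enumerate}[itemsep=3pt]
  \item If $G$ is disconnected, return the union of $\ED(G[U],A_U)$ over its components $U$.
  \item Compute optimal lengths $\ell$ for \eqref{eq:lp}, and set $N\gets\supp(A)$.
  \item While $|N|\ge2$:
  \begin{enumerate}[itemsep=3pt]
    \item For $z\in N$ and $r\ge0$, define
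    \[
      f_z(u)=\dist_\ell(u,N\setminus\{z\})-\dist_\ell(u,N),
      \qquad
      S_{z,r}=\{u\in V: f_z(u)>r\}.
    \]
    \item\label{step:cut} If some $S=S_{z,r}$ is cheap, return
    $\delta(S)\cup\ED(G[S],A_S)\cup\ED(G[V\setminus S],A_{V\setminus S})$.
    \item\label{step:close} Otherwise, remove from $N$ a center $z$ minimizing $\cost_\ell(N\setminus\{z\})$.
  \end{enumerate}
  \item\label{step:stop} Return $\emptyset$.
\end{enumerate}
\end{algorithm}

\subsection{High-level Explanation}\label{sec:overview}

Nothing in the proof depends on this subsection. By duality, $A$ is $\phi$-flow-expanding once some single center has cost at most $1/\phi$ under the worst lengths $\ell$. The algorithm starts with many centers and cost zero, and tries to reach one center while raising the cost slowly.

\paragraph{Warm-up: cells of equal weight.}
Suppose $j$ centers remain, and each has a Voronoi cell of weight $|A|/j$. The number $f_z(u)$ is the extra distance $u$ must travel if $z$ closes, so every level set $S_{z,r}$ lies in the cell of $z$. If none is cheap, each has boundary at least $\lambda\log j$ times its weight. Sweeping through all the level sets of all the cells uses the length of each edge at most twice, and the total length is at most $1$. So the costs of the $j$ possible closings add up to at most $2/(\lambda\log j)$, and the best one is at most $2/(\lambda j\log j)$.

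\paragraph{Why there is no heavy case.}
A cell holding a fraction $p$ of the weight contributes the factor $\log(1/p)$ in place of $\log j$. This factor is nearly zero for a very heavy cell. However, the argument only uses the sum of the factors over all cells, and that sum is smallest when the cells have equal weight.

\subsection{Validity and Running Time}\label{sec:validity}

A cheap set has $0<A(S)<|A|$, because \eqref{eq:cheap} is strict. So each call that recurses partitions its vertex set into at least two nonempty parts, and there are fewer than $2n$ calls. A call solves at most one LP and runs fewer than $n$ iterations. In each iteration, each $f_z$ has at most $n$ nonempty level sets. The running time is therefore polynomial.

Logarithms need not be evaluated exactly. We may replace the right side of \eqref{eq:cheap} by any rational upper bound that is at most twice as large. Sets passing this test still have $0<A(S)<|A|$. Sets failing it are not cheap, which is all that the proof of expansion uses. The bound in Lemma~\ref{lem:size} at most doubles, and this is the factor $2$ in Theorem~\ref{thm:main}.

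\subsection{Correctness}\label{sec:correct}

We first check that the LP value certifies expansion.

\begin{lem}\label{lem:route}
If $G$ is connected, every $A$-respecting demand $D$ is routable with congestion $\kappa$.
\end{lem}

\begin{proof}
For any normalized $\ell$, there is a vertex $z$ with $\cost_\ell(\{z\})\le\kappa$. Then
\[
  \sum_{\{u,v\}}D(u,v)\,\dist_\ell(u,v)
  \le\sum_{\{u,v\}}D(u,v)\bigl(\dist_\ell(u,z)+\dist_\ell(v,z)\bigr)
  \le\sum_uA(u)\,\dist_\ell(u,z)\le\kappa.
\]
Now apply Fact~\ref{fact:dual}.
\end{proof}

For the next two lemmas, fix an iteration of the loop and let $j=|N|\ge2$. Partition $V$ into Voronoi cells $\{V_z\}_{z\in N}$ by assigning each center to itself and each other vertex to a nearest center. Then $A(V_z)\ge A(z)>0$. The function $f_z$ is nonnegative, and it vanishes outside $V_z$, since a vertex outside $V_z$ has a nearest center other than $z$.

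\begin{lem}\label{lem:edge}
Every edge $e=uv$ satisfies $\sum_{z\in N}|f_z(u)-f_z(v)|\le2\ell_e$.
\end{lem}

\begin{proof}
The distances from $u$ and from $v$ to any fixed nonempty set differ by at most $\ell_e$. Let $u\in V_x$ and $v\in V_y$. If $x=y$, only $f_x$ contributes to the sum. It is a difference of two such distances, so the claim holds. If $x\ne y$, the sum equals
\[
  f_x(u)+f_y(v)
  \le\bigl(\dist_\ell(u,y)-\dist_\ell(u,x)\bigr)+\bigl(\dist_\ell(v,x)-\dist_\ell(v,y)\bigr)
  \le2\ell_e.\qedhere
\]
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:step}
If no set $S_{z,r}$ is cheap, then Step~\ref{step:close} increases $\cost_\ell(N)$ by at most $2/(\lambda j\log j)$.
\end{lem}

\begin{proof}
Let $g$ be the increase. Closing $z$ would increase the cost by $\sum_uA(u)f_z(u)$, so the greedy choice gives
\[
  g\le\sum_uA(u)f_z(u)=\int_0^\infty A(S_{z,r})\,dr
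  \qquad\text{for every }z\in N.
\]
The set $S_{z,r}$ lies in $V_z$ and is not cheap. Hence $c(\delta(S_{z,r}))\ge\lambda A(S_{z,r})\log(|A|/A(V_z))$, which is trivially true also when $A(S_{z,r})=0$. An edge $uv$ belongs to $\delta(S_{z,r})$ for $r$ in an interval of length $|f_z(u)-f_z(v)|$. Integrating over $r$, we get
\[
  \sum_{e=uv\in E}c_e\,|f_z(u)-f_z(v)|
  =\int_0^\infty c(\delta(S_{z,r}))\,dr
  \ge\lambda g\log\frac{|A|}{A(V_z)}.
\]
Sum this over $z\in N$. By Lemma~\ref{lem:edge}, the left sides add up to at most $2\sum_ec_e\ell_e\le2$. Therefore
\[
  2\ge\lambda g\sum_{z\in N}\log\frac{|A|}{A(V_z)}\ge\lambda g\cdot j\log j.
\]
The last step is the AM--GM inequality: the $j$ numbers $A(V_z)/|A|$ sum to $1$, so their product is at most $j^{-j}$.
\end{proof}

Adding up the steps gives the expansion guarantee.

\begin{prop}\label{prop:expand}
If the call $\ED(G,A)$ reaches Step~\ref{step:stop}, then $A$ is $\phi$-flow-expanding in $G$.
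\end{prop}

\begin{proof}
This is trivial if $|\supp(A)|\le1$. Otherwise, the loop starts with at most $k$ centers and cost $0$, and ends with a single center $z$. Since $(\ln2)^2<1/2$,
\[
  \sum_{j=2}^{k}\frac{2}{j\log j}
  \le1+\int_2^k\frac{2\,dx}{x\log x}
  =1+2(\ln2)^2\log\log k
  \le\frac{\lambda}{\phi}.
\]
So Lemma~\ref{lem:step} gives $\cost_\ell(\{z\})\le1/\phi$. As $\ell$ is optimal for \eqref{eq:lp}, we have $\kappa\le\cost_\ell(\{z\})\le1/\phi$, and Lemma~\ref{lem:route} applies.
\end{proof}

It remains to bound the capacity of the deleted edges.

\begin{lem}\label{lem:size}
The set $C=\ED(G,A)$ satisfies
\[
  c(C)\le\lambda\sum_{v\in\supp(A)}A(v)\log\frac{|A|}{A(v)}\le\lambda\,|A|\log k.
\]
\end{lem}

\begin{proof}
The second inequality holds because a distribution on at most $k$ points has entropy at most $\log k$. We prove the first by induction on $|V|$. It is clear if the call reaches Step~\ref{step:stop}. If $G$ is disconnected, add the bounds for the components, each of which has weight at most $|A|$. If Step~\ref{step:cut} cuts along $S$, then \eqref{eq:cheap} and induction give, with all sums restricted to $\supp(A)$,
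\[
  \frac{c(C)}{\lambda}
  \le\sum_{v\in S}A(v)\left(\log\frac{|A|}{A(S)}+\log\frac{A(S)}{A(v)}\right)
    +\sum_{v\notin S}A(v)\log\frac{A(V\setminus S)}{A(v)}
  \le\sum_vA(v)\log\frac{|A|}{A(v)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The calls that reach Step~\ref{step:stop} partition $V$ into sets inducing connected subgraphs, and $C$ consists of exactly the edges between different sets. These induced subgraphs are thus the components of $G-C$, and Proposition~\ref{prop:expand} applies to each of them. Lemma~\ref{lem:size} and Section~\ref{sec:validity} give the bound on $c(C)$ and the running time.
\end{proof}

\section{Open Questions}

\paragraph{Optimal overhead.}
Can the overhead be reduced to $O(\log n)$? Anand \cite{Ana26} conjectures that even \eqref{eq:fine} holds without the $\log\log n$ factor. In our proof this factor arises only from the series $\sum_j1/(j\log j)$, which gains a constant each time the number of centers falls from $j$ to $\sqrt j$.

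\paragraph{Vertex and directed decompositions.}
The authors of \cite{BJS26} ask for vertex and directed analogues of their theorem. Lemma~\ref{lem:edge} relies on distances being symmetric and on each edge meeting at most two cells. Is there a version of the reverse greedy argument that works without these properties?

\end{document}
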